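\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newcommand{\ex}{\operatorname{ex}}

\title{\bf Arboricity games: a short proof for the nucleolus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the arboricity game, the edges of a graph share the cost of covering the graph by forests.
Xiao and Fang proved that, when the core is nonempty, the nucleolus of this game can be computed in $O(n^4m\log(2+\frac{n^2}{m}))$ time for a graph with $n$ vertices and $m$ edges.
We give a short proof of their theorem, with the better bound $O(n^3m)$.
The nucleolus is known to be proportional to the height function of a natural order on the edges.
We verify this formula directly from the definition of the nucleolus, without linear programs, contractions or exchange graphs.
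The proof combines an integrality observation with the theorem of Nash-Williams, applied after doubling one edge and deleting another.
The algorithm consists of at most $3m$ maximum flow computations and one longest path computation.
\end{abstract}

\section{Introduction}

The arboricity of a graph counts the forests in a smallest forest cover of its edges.
If each forest costs one unit and each edge has its own owner, the owners must agree on how to split the bill.
Xiao and Fang \cite{XF23} modeled this situation by the arboricity game, in which a set of edges acting alone pays its own arboricity.

Two standard answers to such a question are the core and the nucleolus.
The core consists of the allocations that charge no coalition more than it would pay alone.
The nucleolus \cite{Schm69} makes the smallest saving of a coalition as large as possible, then the second smallest, and so on.
It is usually computed by Maschler's scheme \cite{MPS79}, a sequence of linear programs with exponentially many constraints.
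Polynomial algorithms are known for, among others, tree games \cite{Megi78}, simple flow games with a nonempty core \cite{PRB06}, spanning connectivity games \cite{ALPS09}, network strength games with a nonempty core \cite{BB20} and matching games \cite{KPT20}, while the problem is NP-hard for minimum spanning tree games \cite{FKK98}.

The main theorem of \cite{XF23} states that the nucleolus of an arboricity game with a nonempty core can be computed in $O(n^4m\log(2+\frac{n^2}{m}))$ time.
Its proof builds an ordered partition of the edges by contracting minimal densest subgraphs, and then reduces the second program of Maschler's scheme to a small program on this partition.
Ebert and Ellerbrock \cite{EE26} later gave a polynomial algorithm that also allows an empty core.
The work closest to ours, and the simplest earlier proof we know, is by Liu, Xiao and Fang \cite{LXF26a}; it builds on the study of packing games in \cite{LXCF26}.
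They obtain polynomial time for all matroid covering games, with or without a core.
They compute an optimal cover by matroid union, read the ordered partition from its exchange graph, and determine which shares vary over the least core.
They then reduce the second program of Maschler's scheme by expanding the excess of an arbitrary coalition along base exchange bijections.
These steps are still present when their argument is restricted to graphs with a nonempty core.

This paper simplifies both the proof and the algorithm.
On the side of the proof, the reductions in \cite{XF23,LXF26a} bound the excess of every coalition at every feasible point of a linear program.
We observe that such a bound is needed at one point only, the proposed nucleolus, and that there it is automatic: all excesses are integer multiples of a single number $\epsilon$.
One application of the theorem of Nash-Williams then shows that any allocation that does as well must charge every edge at least as much, and so is the same allocation.
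On the side of the algorithm, the order can be read from one minimum cut per edge, so no cover and no minor is ever computed.
The running time drops to $O(n^3m)$, parallel edges included.
Besides the theorem of Nash-Williams, we quote only the basic facts on maximum flows.

Several ingredients are not new.
The order comes from the theory of principal partitions (see \cite{CGHL92}) and is the one used in \cite{XF23,LXF26a}.
The description of the core, its proof by level sets, and the formula for the nucleolus appear in those two papers.
So does the closing step of adding inequalities along a chain; formulas of this type go back to \cite{ALPS09,BB20}.
A decomposition similar to our Lemma~\ref{lem:swap} is used for connector packings in \cite[Section~5]{LXF26b}.
The flow network is the usual one for dense subgraphs \cite{Gold84,PQ82}.
None of these results is assumed below.

Section~\ref{sec:prelim} fixes notation and states the two classical theorems.
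Section~\ref{sec:order} defines the order on the edges, and Section~\ref{sec:core} uses it to describe the core.
Section~\ref{sec:nucleolus} identifies and computes the nucleolus.
Section~\ref{sec:remarks} comments on the scope of the argument.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $G=(V,E)$ is a loopless graph with $n$ vertices and $m\geq1$ edges.
It may have parallel edges and need not be connected.
A vertex set $U$ \emph{contains} an edge if it contains both ends of that edge, and $m(U)$ is the number of edges that $U$ contains.
A \emph{forest} is a possibly empty set of edges with no cycle; two parallel edges form a cycle.
For $x\in\mathbb{R}^E$ and $S\subseteq E$, we write $x(S)=\sum_{e\in S}x_e$.

The \emph{arboricity game} on $G$ has player set $E$.
The cost $\gamma(S)$ of a \emph{coalition} $S\subseteq E$ is the least number of forests into which $S$ can be partitioned.
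We write $k=\gamma(E)$ for the arboricity of $G$, so $1\leq k\leq m$.
An \emph{allocation} is a vector $x\in\mathbb{R}^E_{\geq0}$ with $x(E)=k$.
The \emph{excess} of $S$ at $x$ is $\ex(S,x)=\gamma(S)-x(S)$, and $x$ lies in the \emph{core} if no excess is negative.
A nonempty forest costs one, and every coalition $S$ splits into $\gamma(S)$ forests.
Hence an allocation $x$ lies in the core if and only if
\begin{equation}\label{eq:forest}
x(F)\leq1\qquad\text{for every forest }F.
\end{equation}
Call the coalitions other than $\emptyset$ and $E$ \emph{nontrivial}, and let $\theta(x)$ list their excesses at $x$ in non-decreasing order.
The \emph{nucleolus} is the allocation whose vector $\theta$ is lexicographically largest.

We use the following two theorems.
Running times count arithmetic operations, all on numbers of $O(\log(n+m))$ bits.

\begin{theorem}[Nash-Williams \cite{NW64}]
\label{thm:NW}
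Let $j$ be a positive integer.
The edges of a loopless graph can be partitioned into $j$ forests if and only if $m(U)\leq j(|U|-1)$ for every nonempty vertex set $U$.
\end{theorem}

\begin{theorem}[Ford and Fulkerson \cite{FF62}, Karzanov \cite{Karz74}]
\label{thm:flow}
In a network with $p$ vertices, a maximum flow can be found in $O(p^3)$ time.
Its value is the minimum capacity of a cut, and the vertices reachable from the source in its residual network form the intersection of the source sides of all minimum cuts.
\end{theorem}

\section{An order on the edges}
\label{sec:order}

Call a nonempty vertex set $U$ \emph{tight} if $m(U)=k(|U|-1)$.
To avoid case distinctions, we adjoin to $E$ a dummy element $\bot$ that no vertex set contains, and we put $x_\bot=0$ for every $x\in\mathbb{R}^E$.
For $e,f\in E\cup\{\bot\}$, write
\[
e\preceq f\quad\Longleftrightarrow\quad\text{every tight set that contains $e$ also contains $f$}.
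\]
This relation is reflexive and transitive.
We have $\bot\preceq f$ for every $f$, and $e\preceq\bot$ exactly when no tight set contains $e$.
Write $e\prec f$ if $e\preceq f$ and $f\not\preceq e$.
The next lemma links the order to the game.

\begin{lemma}[Swapping property]
\label{lem:swap}
If $e\preceq f$, then $G$ has forests $F_1,\ldots,F_k$ such that
\begin{equation}\label{eq:swap}
x_f-x_e=\sum_{i=1}^k\,[1-x(F_i)]\qquad\text{for every allocation }x.
\end{equation}
\end{lemma}

\begin{proof}
Add a parallel copy of $e$ to $G$ and delete $f$, where adding or deleting $\bot$ does nothing.
The number $m(U)$ grows by at most one, and it grows only if $U$ contains $e$ but not $f$.
Such a set $U$ was not tight.
By Theorem~\ref{thm:NW}, the new graph can therefore still be partitioned into $k$ forests.
None of them includes both $e$ and its copy.
Replacing the copy by $e$ gives forests $F_1,\ldots,F_k$ of $G$ with $\sum_i x(F_i)=k+x_e-x_f$.
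\end{proof}

\section{The core}
\label{sec:core}

Call $x\in\mathbb{R}^E$ \emph{monotone} if $x_e\leq x_f$ whenever $e\preceq f$.
Taking $e=\bot$ shows that monotone vectors are nonnegative.

\begin{lemma}
\label{lem:core}
A vector $x\in\mathbb{R}^E$ with $x(E)=k$ lies in the core if and only if it is monotone.
\end{lemma}

\begin{proof}
A core allocation is monotone by \eqref{eq:forest} and \eqref{eq:swap}.

Conversely, let $x$ be monotone, and partition $E$ into forests $T_1,\ldots,T_k$.
A tight set $U$ contains $k(|U|-1)$ edges, and at most $|U|-1$ of them come from each $T_i$.
So every $T_i$ includes a spanning tree on $U$.

For $t\geq0$, let $A_t=\{e\in E:x_e>t\}$, and take $e\in A_t$.
Since $x_e>x_\bot$, some tight set contains $e$, and so $T_i$ has a path joining the ends of $e$.
Being unique, this path lies in every tight set that contains $e$.
Each edge $f$ of the path thus satisfies $e\preceq f$, and belongs to $A_t$.
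It follows that $T_i\cap A_t$ is a maximal forest in $A_t$, so $|F\cap A_t|\leq|T_i\cap A_t|$ for every forest $F$.
Summing over $i$ gives $k|F\cap A_t|\leq|A_t|$.
Hence
\[
x(F)=\int_0^\infty|F\cap A_t|\,dt\leq\frac1k\int_0^\infty|A_t|\,dt=\frac{x(E)}{k}=1,
\]
which is \eqref{eq:forest}.
\end{proof}

\section{Computing the nucleolus}
\label{sec:nucleolus}

Subsection~\ref{sec:formula} expresses the nucleolus through the order $\preceq$, and Subsection~\ref{sec:algorithm} computes this order with minimum cuts.

\subsection{A formula for the nucleolus}
\label{sec:formula}

The \emph{height} $h_f$ of $f\in E\cup\{\bot\}$ is the largest $\ell\geq0$ for which there is a chain
\[
e_0\prec e_1\prec\cdots\prec e_\ell=f
\]
in $E\cup\{\bot\}$.
Then $h_\bot=0$.
Moreover, $h_e<h_f$ if $e\prec f$, and $h_e=h_f$ if $e\preceq f\preceq e$.
In particular, $h$ is monotone.

\begin{theorem}
\label{thm:formula}
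If the core is nonempty, then $h(E)>0$ and the nucleolus is $x=\epsilon h$, where $\epsilon=k/h(E)$.
\end{theorem}

\begin{proof}
A core allocation is positive on some edge $f$.
By Lemma~\ref{lem:core} we have $\bot\prec f$, so $h(E)>0$.
By the same lemma, $x$ lies in the core.

Partition $E$ into forests $T_1,\ldots,T_k$.
The numbers $x(T_i)$ are at most one and add up to $k$, so $1=x(T_1)=\epsilon\,h(T_1)$.
Thus $1/\epsilon$ is a positive integer.
As $\gamma$ and $h$ are integral, every excess at $x$ is a multiple of $\epsilon$.
So \emph{every excess at $x$ is either zero or at least $\epsilon$}.

Let $y$ be an allocation with $\theta(y)\geq_{\mathrm{lex}}\theta(x)$.
We must show that $y=x$.
No entry of $\theta(y)$ is negative, so $y$ lies in the core and is monotone.

We first show that every coalition with excess zero at $x$ has excess zero at $y$.
Let $z=x+\delta(x-y)$ with $\delta>0$ small.
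If $e\preceq f\preceq e$, then $x_e=x_f$ and $y_e=y_f$, so $z_e=z_f$.
If $e\prec f$, then $x_e<x_f$, so $z_e<z_f$.
Hence $z$ lies in the core by Lemma~\ref{lem:core}.
Now $\ex(S,x)=0$ gives $0\leq\ex(S,z)=-\delta\ex(S,y)$, and so $\ex(S,y)=0$.

Suppose that exactly $q$ nontrivial coalitions have excess zero at $x$.
These coalitions supply the first $q$ entries of both $\theta(x)$ and $\theta(y)$.
The next entry of $\theta(x)$, if there is one, is at least $\epsilon$, and then so is the next entry of $\theta(y)$.
Therefore every coalition with positive excess at $x$ has excess at least $\epsilon$ at $y$.
In particular, every forest $F$ satisfies
\begin{equation}\label{eq:gap}
1-x(F)>0\quad\Longrightarrow\quad 1-y(F)\geq\epsilon;
\end{equation}
for $F=\emptyset$ this holds because $\epsilon\leq1$.

Finally, let $e\prec f$ and consider the sum in \eqref{eq:swap}.
At $x$ it is positive, so one of its terms is positive.
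At $y$ that term is at least $\epsilon$ by \eqref{eq:gap}, and the other terms are nonnegative.
Hence $y_f-y_e\geq\epsilon$.
Adding these inequalities along a longest chain ending at $f$, and using $y\geq0$, gives $y_f\geq\epsilon h_f=x_f$ for every edge $f$.
Since $y(E)=x(E)$, we conclude that $y=x$.
\end{proof}

\subsection{A minimum cut algorithm}
\label{sec:algorithm}

For an edge $e$ contained in some tight set, let $U_e$ be the intersection of all tight sets that contain $e$.

\begin{lemma}
\label{lem:cuts}
In $O(n^3m)$ time, one can find $k$, the edges $e$ contained in a tight set, and their sets $U_e$.
\end{lemma}

\begin{proof}
For an edge $e$ and a positive integer $j$, define a network $N(e,j)$ on $V$ together with a source and a sink.
Each vertex $v$ has an arc from the source with capacity $\deg(v)$ and an arc to the sink with capacity $2j$.
Two adjacent vertices are joined in each direction by an arc whose capacity is the number of edges between them.
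Lastly, make the arcs from the source to the two ends of $e$ uncapacitated.
The source sides of the finite cuts then correspond to the sets $U\subseteq V$ that contain $e$.
If $d(U)$ edges of $G$ have exactly one end in $U$, the cut of $U$ has capacity
\begin{equation}\label{eq:cut}
\sum_{v\notin U}\deg(v)+d(U)+2j|U|=2m+2j+2\,[\,j(|U|-1)-m(U)\,].
\end{equation}
So the maximum flow value is at least $2m+2j$ if and only if every set $U$ containing $e$ satisfies $m(U)\leq j(|U|-1)$.

To find $k$, start with $j=1$ and visit the edges in turn.
At the edge $e$, increase $j$ by one as long as the maximum flow value of $N(e,j)$ is below $2m+2j$.
By Theorem~\ref{thm:NW}, $j$ is increased only when $j<k$.
At the end every nonempty set $U$ satisfies $m(U)\leq j(|U|-1)$, so $j=k$.
This takes $m+k-1<2m$ maximum flows.

Next compute a maximum flow in $N(e,k)$ for each edge $e$.
By \eqref{eq:cut}, its value equals $2m+2k$ exactly when some tight set contains $e$.
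In that case the minimum cuts correspond to the tight sets containing $e$, and Theorem~\ref{thm:flow} yields $U_e$.

Degrees and multiplicities are tabulated once, in $O(n^2+m)$ time.
Each of the at most $3m$ networks has $n+2$ vertices, and is built and solved in $O(n^3)$ time.
\end{proof}

The main theorem of \cite{XF23} follows, with a smaller bound.

\begin{theorem}
\label{thm:main}
The nucleolus of an arboricity game with a nonempty core can be computed in $O(n^3m)$ time, and hence in $O(n^4m\log(2+\frac{n^2}{m}))$ time.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:cuts}.
If no tight set contains $e$, then $e\preceq f$ for every $f$.
Otherwise, $e\preceq f$ if and only if $U_e$ contains $f$.
Each comparison thus takes constant time.
Parallel edges lie in the same tight sets, so it suffices to compute the height of one edge from each parallel class.
There are $p\leq\min\{m,n^2\}$ such edges.
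On these edges and $\bot$, the relation $\prec$ is an acyclic digraph, and $h_f$ is the length of a longest path ending at $f$.
Processing this digraph in topological order gives all heights in $O(p^2)=O(n^2m)$ time.
By Theorem~\ref{thm:formula}, the nucleolus is $kh/h(E)$.
\end{proof}

\begin{example}
\label{ex:small}
Take a triangle $abc$, double the edge $ab$, and attach a pendant edge $cd$.
Then $k=2$, and the tight sets with at least two vertices are $\{a,b\}$ and $\{a,b,c\}$.
The two edges $ab$ have height $2$, the edges $ac$ and $bc$ have height $1$, and $cd$ has height $0$.
So $\epsilon=1/3$, and in this edge order the nucleolus is $(2/3,2/3,1/3,1/3,0)$.
\end{example}

\section{Concluding remarks}
\label{sec:remarks}

The proof of Theorem~\ref{thm:formula} depends on the integrality of the costs.
This accounts for the observation in \cite{XF23} that the formula can fail when a coalition pays its fractional arboricity.
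In Example~\ref{ex:small}, a triangle would then cost $3/2$ and have excess $1/6$, strictly between $0$ and $\epsilon$.

By Lemma~\ref{lem:core}, the core is nonempty exactly when $h\neq0$, that is, when some tight set contains an edge.
The algorithm therefore also decides whether the core is empty.
Like the theorem of \cite{XF23}, our argument does not compute the nucleolus in that case, for which we refer to \cite{EE26,LXF26a}.

\end{document}
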